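\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,algorithm,algpseudocode,xcolor,mdframed,hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newmdenv[backgroundcolor=gray!10,hidealllines=true]{question}

\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\mathsf{dist}}
\newcommand{\cost}{\mathsf{cost}}
\newcommand{\OPT}{\mathsf{OPT}}
\newcommand{\ball}{\mathsf{ball}}
\newcommand{\pet}{\mathsf{petal}}
\newcommand{\fac}{\mathbb{F}}
\newcommand{\real}{\mathbb{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\fptas}{\textsf{FPT-AS}}

\title{Beyond Scatter Dimension: Singly Exponential Approximation Schemes for Constrained Hybrid and Norm Clustering}
\author{Claude}
\date{Autonomous unpublished manuscript}

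\begin{document}
\maketitle

\begin{abstract}
\textsc{Norm $k$-Clustering} and \textsc{Hybrid $k$-Clustering} are two common generalizations of \textsc{$k$-Center} and \textsc{$k$-Median}. Both have parameterized approximation schemes in metrics of bounded scatter dimension, due to Abbasi et al.~[FOCS 2023] and to Gadekar and Inamdar~[STACS 2025]. These schemes do not handle capacities or fairness, and they are randomized. On planar, bounded-treewidth and minor-free metrics, their running time bounds are doubly exponential in $1/\eps$.

We give a scheme for capacitated hybrid clustering under every monotone norm. It exceeds the capacities by a factor $1+\eps$, which is unavoidable. It is deterministic in all finite metrics of bounded scatter dimension, and a randomized version works in Euclidean spaces of any dimension. On $K_h$-minor-free metrics it runs in time $2^{k\log(2k)\cdot O(1/\eps)^{h+1}}$ times a polynomial. This is an exponential improvement even without capacities, and an exponent $k/\eps^{\Omega(h)}$ is necessary under ETH. Finally, we show that fair hybrid clustering with few colors and violation $1+\eps$ has a scheme in finite metrics of bounded scatter dimension, but is W[1]-hard in Euclidean space already for $k=2$.
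\end{abstract}

\section{Introduction}\label{sec:intro}

In structured metric spaces, \textsc{$k$-Center}, \textsc{$k$-Median} and \textsc{$k$-Means} can be approximated within $1+\eps$ in time $g(k,\eps)\cdot n^{O(1)}$. Such an algorithm is called an FPT approximation scheme (\fptas). The early schemes were each designed for one objective and one kind of metric~\cite{BHI02,KSS10,FKS19,KLP19,BJKW21}. Abbasi et al.~\cite{Abbasi23} then gave a single scheme that minimizes any monotone norm of the clients' distances, in any metric of bounded \emph{scatter dimension} and in continuous Euclidean space. Doubling metrics have bounded scatter dimension, and so do minor-free metrics by a theorem of Bourneuf and Pilipczuk~\cite{BP25}; see~\cite{Kluk26,Filtser26} for more recent work on this notion. Gadekar and Inamdar~\cite{GI25} extended the scheme to the hybrid objective of Fomin et al.~\cite{Fomin24}, where a client pays only for the part of its distance that exceeds a radius $r$.

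We study the following problem, which contains all of the above. An instance $\cI$ of \textsc{Capacitated Hybrid Norm $k$-Clustering} consists of a metric space $(P,\fac,\dist)$ with $n$ clients $P$ and facilities $\fac$, an integer $k$, a radius $r\ge0$, a monotone norm $f$ on $\real^P$, and capacities $u\colon\fac\to\{1,\dots,n\}$. The norm need not be symmetric. A solution is a tuple $X=(x_1,\dots,x_k)$ of distinct facilities together with an \emph{assignment}, that is, a matrix $\sigma\in[0,1]^{P\times[k]}$ with row sums $1$. The \emph{load} of $x_i$ is $\sum_p\sigma_{pi}$. We write $\dist_r(p,x)=\max\{\dist(p,x)-r,0\}$ and
\[
\cost_r(X,\sigma)=f\Big(\big(\textstyle\sum_{i}\sigma_{pi}\,\dist_r(p,x_i)\big)_{p\in P}\Big).
\]
The optimum $\OPT_r$ is the least cost of a solution in which each $x_i$ has load at most $u(x_i)$. When $\fac=\real^d$, all capacities are equal and centers may coincide.

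If $u\equiv n$, every client is best assigned to its closest center, and we recover the problems of~\cite{Abbasi23,GI25}. If $f=\ell_1$, some optimal assignment is integral. This case contains capacitated \textsc{$k$-Median} (for $r=0$) and capacitated \textsc{$k$-Center} (for $\OPT_r=0$).\footnote{For arbitrary norms, fractional assignments have to be allowed. Put all clients on a facility of capacity $n-s$, put an uncapacitated facility at distance $1$, and let $r=0$ and $f(v)=\max_{pp'\in E}(|v_p|+|v_{p'}|)$. An integral assignment of cost below $2$ is an independent set of size at least $s$ in $(P,E)$, and \textsc{Independent Set} is APX-hard on cubic graphs.}

Gadekar and Inamdar end their paper with two questions. Abbasi et al.\ had asked the first one for norm objectives.
\begin{question}
\textbf{Question 1.} Do these schemes extend to capacity or fairness constraints?

\noindent\textbf{Question 2.} Can they be derandomized?
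\end{question}
Bhore, Gadekar and Inamdar~\cite{BGI25} answered Question 1 for sums of $z$-th powers of distances, using coresets. They set the general question aside, because capacitated \textsc{$k$-Center} is W[1]-hard to approximate arbitrarily well in some metrics of bounded scatter dimension~\cite{FV22}.

A third question concerns the running time. In all these schemes it is exponential in the $\eps$-scatter dimension. For $K_h$-minor-free metrics that dimension is at most $2^{(h/\eps)^{O(h)}}$~\cite{BP25}, and it is indeed exponential in $1/\eps$, already for planar graphs and for graphs of bounded treewidth~\cite{Sok23,BP25}. So better estimates of the dimension cannot remove the double exponential. To our knowledge, singly exponential schemes in these metrics were known only for particular objectives, such as \textsc{$k$-Center} and \textsc{$k$-Median}~\cite{FKS19,KLP19,BJKW21}.
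\begin{question}
\textbf{Question 3.} Is there a scheme for all norms on minor-free metrics that is singly exponential in $1/\eps$?
\end{question}
Our main theorem addresses the three questions with one algorithm.

\begin{theorem}[\fptas\ with capacities]\label{thm:intro}
For every $\eps\in(0,1/4]$, one can compute a solution of \textsc{Capacitated Hybrid Norm $k$-Clustering} with $\cost_{(1+\eps)r}(X,\sigma)\le(1+\eps)\OPT_r$ in which each $x_i$ has load at most $(1+\eps)u(x_i)$. If $f=\ell_1$, the assignment is integral. Up to a factor $|\cI|^{O(1)}$, the running time is
\begin{enumerate}
\item $(k\lambda/\eps)^{O(k\lambda\log(1/\eps)/\eps)}$ in finite metrics whose $c_0\eps$-scatter dimension is at most $\lambda$, where $c_0>0$ is an absolute constant;
\item $2^{k\log(2k)\cdot O(1/\eps)^{h+1}}$ in the metric of a given edge-weighted $K_h$-minor-free graph;
\item $(k/\eps^d)^{O(k)}$ in finite metrics of doubling dimension $d\ge1$;
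\item $(k/\eps)^{O(k\log(1/\eps)/\eps)}$ for $\fac=\real^d$, in any dimension $d$.
\end{enumerate}
The algorithm is deterministic in cases 1--3. In case 4 it succeeds with high probability.
\end{theorem}

Thus the hardness of~\cite{FV22} disappears under an arbitrarily small violation of the capacities. The closest earlier results of this kind that we know are for single objectives: uniformly capacitated sum of radii in $\real^d$, with the same violation~\cite{BLS23}, and capacitated \textsc{$k$-Center} in doubling metrics~\cite{FV22}. In general metrics, the best possible FPT ratio for capacitated symmetric norms is $3+\eps$~\cite{DLP26}.

The form of the exponent in case 2 is optimal up to the factor $\log k$. Recall that graphs of treewidth $2t+2$ exclude $K_{2t+4}$ as a minor.

\begin{theorem}[Lower bound for bounded treewidth]\label{thm:eth}
Assume ETH. For every $t\ge1$ there is $\gamma>0$ such that no algorithm computes a $(1+\eps)$-approximation on graphs of treewidth at most $2t+2$ in time $2^{\gamma k/\eps^t}|\cI|^{O(1)}$, even for $r=0$ and $u\equiv n$.
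\end{theorem}

Next we turn to fairness. In \textsc{Fair Hybrid $k$-Clustering} we have $f=\ell_1$, there are no capacities, and assignments are integral. The clients are partitioned into colors $P_1,\dots,P_\ell$, and every cluster $C$ must satisfy $\alpha_c|C|\le|C\cap P_c|\le\beta_c|C|$ for given $\alpha_c,\beta_c$. A solution is \emph{$\eps$-fair} if these inequalities hold with $\alpha_c/(1+\eps)$ and $(1+\eps)\beta_c$. Here finite metrics and Euclidean spaces behave differently.

\begin{theorem}[\fptas\ with fairness]\label{thm:fair}
In finite metrics of bounded scatter dimension, a randomized algorithm computes with high probability an $\eps$-fair solution with $\cost_{(1+\eps)r}\le(1+\eps)\OPT_r$ in time $g(k,\ell,\eps)\,|\cI|^{O(1)}$. On $K_h$-minor-free graphs with $h$ fixed, $g=2^{(k\ell/\eps)^{O(1)}}$.
\end{theorem}

\begin{theorem}[Euclidean hardness]\label{thm:hard}
Let $\fac=\real^d$, $k=2$ and $f=\ell_1$. Unless $\mathrm{FPT}=\mathrm{W}[1]$, no algorithm running in time $g(\eps)\,|\cI|^{O(1)}$ can distinguish $\OPT_r=0$ from the case that $\cost_{(1+\eps)r}>0$ for
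\begin{enumerate}
\item every solution that respects the capacities exactly, in the capacitated problem; or
\item every $\eps$-fair solution, in the fair problem with two colors.
\end{enumerate}
\end{theorem}

For \textsc{$k$-Median} no violation is needed. Proposition~\ref{prop:exact} gives a deterministic version of the corresponding result of~\cite{BGI25}, again singly exponential on minor-free graphs.

\subsection{Technical Overview}

The schemes of~\cite{Abbasi23,GI25} follow an idea of B\u{a}doiu, Har-Peled and Indyk~\cite{BHI02}. They keep a tentative center $x_i$ for each optimal center $o_i$. While the solution is too expensive, they sample a \emph{witness}, a client that is noticeably closer to some $o_i$ than to the current centers. They then require $x_i$ to stay close to that client. We keep this outer loop and change its steps.

\medskip\noindent\textbf{\textsf{One scale per center.}}
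We first compute a constant-factor solution $A$ that ignores the constraints, as is common in capacitated clustering~\cite{Adamczyk19,CL19}. An error of $\eps\,\dist(o_i,A)$ in the position of each $o_i$ is affordable under every monotone norm. Hence only distances within a factor $O(1/\eps)$ of $\dist(o_i,A)$ matter for center $i$.

\medskip\noindent\textbf{\textsf{Witnesses from duality.}}
With capacities, a witness may sit next to a full center and appear to cost nothing, so sampling by cost fails. Instead we ask whether a $1-\delta$ fraction of \emph{every} client can be assigned within the capacities and the cost budget. If so, we scale the assignment up and stop. If not, duality gives a distribution on the clients under which every admissible partial assignment leaves mass $\delta$ unassigned. The optimal assignment with its witnesses removed is admissible, so the witnesses have mass at least $\delta$. When $\fac$ is finite there are few possible witness sets, and a greedy hitting set replaces the sampling.

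\medskip\noindent\textbf{\textsf{Learning more from a witness.}}
A constraint that keeps $x_i$ close to a witness can make very little progress. This is why the scatter dimension is exponential. In a minor-free graph, every vertex has $O(1/\eps)^h$ \emph{hubs} per scale, and any two vertices are joined by a nearly shortest path through a common hub. Given a witness, we guess the hub that it shares with $o_i$ and constrain the distance from $x_i$ to that hub. Every step reveals a new hub of $o_i$, so polynomially many steps suffice.

\medskip\noindent\textbf{\textsf{Fairness.}}
Fairness also imposes lower bounds, and removing the witnesses may break them. In a finite metric we show that either a short list of clients contains a witness, or there are many candidate centers whose own witness sets are spread out. In the second case a random candidate can make up for the removed clients with its own.

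\section{Background on Scatter Dimension and Norms}\label{sec:prelims}

Throughout, $0<\delta\le\eps\le1/4$ and instances are feasible. We prove our guarantees with $O(\eps)$ in place of $\eps$, which suffices after rescaling. As in~\cite{GI25}, we assume a guess $\cG$ with $\OPT_r\le\cG\le(1+\eps)\OPT_r$.\footnote{We try $\cG=0$ and polynomially many powers of $1+\eps$, and keep the smallest guess that succeeds. In $\real^d$, a positive $\OPT_r$ could be smaller than all these powers. Then $\OPT_{(1+\eps)r}=0$, so we also try $\cG=0$ with that radius. As usual, we ignore numerical errors in Euclidean distances.} We absorb powers of logarithms into the running time by the inequality
\begin{equation}\label{eq:log}
(\ln N)^m\le m!\cdot N .
\end{equation}

\begin{definition}[Scatter dimension~\cite{Abbasi23,BP25}]
The \emph{$\eps$-scatter dimension} of $(P,\fac,\dist)$ is the maximum length of a sequence $(x_1,p_1),(x_2,p_2),\dots$ in $\fac\times P$ such that, for some $\rho>0$, we have $\dist(p_j,x_j)>(1+\eps)\rho$ for all $j$ and $\dist(p_j,x_{j'})\le\rho$ for all $j<j'$.
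\end{definition}

Consider an edge-weighted graph whose vertices are partitioned into parts, with a total order $\preceq$ on the parts. A part $Y$ is \emph{weakly $R$-reachable} from a part $Z$ if some path of length at most $R$ leads from $Z$ to $Y$ and meets only parts $Y'\succeq Y$. The following is the only fact about minors that we use.

\begin{proposition}[Bourneuf and Pilipczuk~\cite{BP25}]\label{prop:bp}
Given an edge-weighted $K_h$-minor-free graph and $\rho>0$, one can compute in polynomial time an ordered partition into parts of diameter at most $\rho$ with the following property. For every $R>\rho$, the number of parts weakly $R$-reachable from any part is at most
\[
\binom{h-2+2\lceil4hR/\rho\rceil}{h-1}\,(12+8R/\rho)\,(h-1)\ \le\ O(R/\rho)^h .
\]
\end{proposition}

As in~\cite{Abbasi23}, we access $f$ through approximate subgradients. Call $w\in\real^P_{\ge0}$ \emph{valid} if $\langle w,v\rangle\le f(v)$ for all $v\ge0$. We assume a polynomial-time oracle that, given $v\ge0$, returns a valid $w$ with $f(v)\le(1+\eps)\langle w,v\rangle$, of bit length polynomial in $|\cI|$ and $1/\eps$.

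\begin{lemma}\label{lem:ellipsoid}
Let $Q$ be an explicitly given polytope, $v\colon Q\to\real^P_{\ge0}$ a linear map, and $B\ge0$. In polynomial time we can find either a point $\xi\in Q$ with $f(v(\xi))\le(1+\eps)B$, or polynomially many valid vectors $w$ such that no $\xi\in Q$ satisfies all the inequalities $\langle w,v(\xi)\rangle\le B$.
\end{lemma}
\begin{proof}
Run the ellipsoid method~\cite{GLS88}. At a point $\xi\notin Q$, cut by a violated inequality of $Q$. At a point $\xi\in Q$, query the oracle at $v(\xi)$. If its answer satisfies $\langle w,v(\xi)\rangle\le B$, return $\xi$, and otherwise cut by this inequality. If no point is returned, the method ends after polynomially many cuts, and these are infeasible.
\end{proof}

\section{FPT Approximation Scheme with Capacities}\label{sec:scheme}

In this section $\fac$ is finite, except that Lemmas~\ref{lem:anchors}, \ref{lem:assign} and~\ref{lem:mass} hold for any $\fac$.

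\subsection{Algorithm}

The algorithm uses the structure of the metric only through the following notion.

\begin{definition}[Witness and locator]
Let $o,x\in\fac$ and $\Delta\ge0$. A client $p$ is an \emph{$(o,\Delta)$-witness against $x$} if
\[
\dist(p,x)>(1+\eps)\dist(p,o)+\eps\Delta .
\]
If also $\dist(x,o)\le2\Delta$, we call $(x,p)$ an \emph{$(o,\Delta)$-pair}.

A \emph{locator} of width $b\ge1$ and depth $q\ge1$ maps each $(x,p)\in\fac\times P$, in time polynomial in $b$ and $|\cI|$, to a list of at most $b$ subsets of $\fac$. We require the following for every $o$ and $\Delta$. One can designate, for each $(o,\Delta)$-pair, a set $L(x,p)\ni o$ in its list, so that every sequence of $(o,\Delta)$-pairs with $x_{j'}\in L(x_j,p_j)$ for all $j<j'$ has length at most $q$.
\end{definition}

The algorithm also uses two subroutines. A \emph{partial assignment} is a nonnegative matrix with row sums at most $1$. Its loads and cost are defined as for assignments.

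\begin{lemma}[Anchors]\label{lem:anchors}
Suppose that some solution, feasible or not, has $\cost_r\le\cG$. In polynomial time we can find $A\subseteq P$ with $|A|\le2k$ and $f\big((\dist_{4r}(p,A))_{p\in P}\big)\le16\cG$.
\end{lemma}

\begin{lemma}[Assignment step]\label{lem:assign}
Given centers $X$, an explicit polytope $Q$ of partial assignments, and $r',\cG'\ge0$, we can find in polynomial time one of the following:
\begin{enumerate}
\item[(a)] some $\sigma\in Q$ with all row sums at least $1-\delta$ and $\cost_{r'}(X,\sigma)\le(1+\eps)\cG'$;
\item[(b)] a distribution $\pi$ on $P$ such that every $\sigma\in Q$ with $\cost_{r'}(X,\sigma)\le\cG'$ satisfies $\sum_p\pi_p\big(1-\sum_i\sigma_{pi}\big)>\delta$.
\end{enumerate}
\end{lemma}

In Algorithm~\ref{alg:main}, to guess means to branch over all options. The partition in line~\ref{l:guess} comes from a family of $k^{O(k)}\log|\fac|$ ordered partitions such that, for any distinct $o_1,\dots,o_k$, some member has $o_i\in F_i$ for all $i$. Perfect hash families provide such a family deterministically~\cite{NSS95}.

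\begin{algorithm}[ht]
\caption{Approximation scheme for finite $\fac$}\label{alg:main}
\begin{algorithmic}[1]
\Statex \textbf{Input:} an instance $\cI$, parameters $\eps,\delta$, a locator of width $b$ and depth $q$, and a guess $\cG$
\State Compute $A$ by Lemma~\ref{lem:anchors}. Let $r'=(1+6\eps)r$ and $\cG'=(1+18\eps)\cG$.
\State Guess a partition $F_1,\dots,F_k$ of $\fac$, and for each $i$ an anchor $a_i\in A$ and a power $u_i\in[1,n]$ of $1+\delta$.\label{l:guess}
\State Let $V_i=\{x\in F_i:u(x)\ge u_i\}$ for each $i$.
\State Let $Q$ be the set of partial assignments whose $i$th load is at most $(1+\delta)u_i$ for each $i$.
\For{$kq+1$ rounds}
\State For each $i$, let $x_i$ be a member of $V_i$ closest to $a_i$; \textbf{fail} if $V_i=\emptyset$.
\State Apply Lemma~\ref{lem:assign} to $X,Q,r',\cG'$.
\State \textbf{if} the outcome is (a) \textbf{then return} $X$ and $\sigma$, with every row rescaled to sum $1$.
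\State Guess $i\in[k]$. For $o\in V_i$, let $W(o)$ be the set of $(o,\dist(o,a_i))$-witnesses against $x_i$.
\State Greedily compute a set $H\subseteq P$ that meets every $W(o)$ with $\pi(W(o))>\delta/k$.\label{l:hit}
\State Guess $p\in H$ and a set $L$ in the locator's list for $(x_i,p)$. Replace $V_i$ by $V_i\cap L$.
\EndFor
\end{algorithmic}
\end{algorithm}

\subsection{Analysis}

The analysis has two parts. The first is independent of the metric.

\begin{theorem}[Main Theorem]\label{thm:main}
Algorithm~\ref{alg:main} runs in time $(kqb/\delta)^{O(kq)}|\cI|^{O(1)}$. If $\cG\ge\OPT_r$, some branch returns a solution. Every returned solution has $\cost_{(1+6\eps)r}\le(1+O(\eps))\cG$ and loads at most $(1+4\delta)u(x_i)$.
\end{theorem}

The second part supplies the locators.

\begin{lemma}[Locators]\label{lem:loc}
There are locators with
\begin{enumerate}
\item $b=1$ and $q=O(\lambda\log(1/\eps)/\eps)$, if the $(\eps/3)$-scatter dimension is at most $\lambda$;
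\item $q=O(1/\eps)^h\log(1/\eps)$ and $b=O(q/\eps)$, given a $K_h$-minor-free graph;
\item $b=(1/\eps)^{O(d)}$ and $q=1$, in doubling dimension $d$.
\end{enumerate}
\end{lemma}

With $\delta=\eps^2/(8k)$, these two statements give cases 1--3 of Theorem~\ref{thm:intro}. Case 4 and the integrality for $f=\ell_1$ are proved in Section~\ref{sec:ext}.

\subsubsection{The two subroutines}

\begin{proof}[Proof of Lemma~\ref{lem:anchors}]
We use the filtering of Lin and Vitter~\cite{LV92}. Consider the polytope
\[
y\in[0,1]^P,\qquad \sum_{a\in P}y_a\le k,\qquad 0\le\tau_{pa}\le y_a,\qquad\sum_{a\in P}\tau_{pa}=1\quad(p\in P),
\]
and let $v_p=\sum_a\tau_{pa}\dist_{2r}(p,a)$. Moving a center to its closest client at most doubles its distance to every client. So the polytope has a point with $f(v)\le2\cG$, and Lemma~\ref{lem:ellipsoid} finds one with $f(v)\le4\cG$.

By Markov's inequality, $\ball(p,2r+2v_p)$ has $y$-mass at least $1/2$. Scan the clients by nondecreasing $v_p$, and add $p$ to $A$ if its ball is disjoint from those of the clients already added. Then $|A|\le2k$. The ball of each $p$ meets a chosen ball of no larger radius, so $\dist(p,A)\le4r+4v_p$.
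\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:assign}]
Apply Lemma~\ref{lem:ellipsoid}, with $B=\cG'$, to the members of $Q$ whose row sums are all at least $1-\delta$. If it returns a point, we have (a). Otherwise let $Q'$ be the set of members of $Q$ that satisfy the returned inequalities. Since the returned vectors are valid, $Q'$ contains every $\sigma\in Q$ of cost at most $\cG'$. If $Q'$ is empty, any $\pi$ satisfies (b). If not, then
\[
\max_{\pi}\min_{\sigma\in Q'}\sum_p\pi_p\Big(1-\sum_i\sigma_{pi}\Big)=\min_{\sigma\in Q'}\max_{p}\Big(1-\sum_i\sigma_{pi}\Big)>\delta
\]
by LP duality, and a maximizing distribution $\pi$ is found by linear programming.
\end{proof}

\subsubsection{Finding a witness}

Fix an optimal solution with centers $o_1,\dots,o_k$ and assignment $\sigma^*$, and let $\Delta_i=\dist(o_i,A)$.

\begin{lemma}[Witness lemma]\label{lem:mass}
Let $\cG\ge\OPT_r$, let $X$ be any centers, and let $W_i$ be the set of $(o_i,\Delta_i)$-witnesses against $x_i$. Suppose that $Q$ contains every partial assignment $\sigma\le\sigma^*$. If Lemma~\ref{lem:assign}, with $r'$ and $\cG'$ as in the algorithm, has outcome (b), then $\pi(W_i)>\delta/k$ for some $i$.
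\end{lemma}
\begin{proof}
For every client $p$ we have $\Delta_i\le\dist(p,o_i)+\dist(p,A)$. So $p\notin W_i$ implies $\dist(p,x_i)\le(1+2\eps)\dist(p,o_i)+\eps\,\dist(p,A)$. Since $r'=(1+2\eps)r+\eps\cdot4r$, this gives
\[
\dist_{r'}(p,x_i)\le(1+2\eps)\dist_r(p,o_i)+\eps\,\dist_{4r}(p,A).
\]
Let $\sigma_{pi}=0$ for $p\in W_i$, and $\sigma_{pi}=\sigma^*_{pi}$ otherwise. Then $\sigma\in Q$. As $f$ is a monotone norm, $\cost_{r'}(X,\sigma)\le(1+2\eps)\cG+16\eps\cG=\cG'$. By (b),
\[
\delta<\sum_i\sum_{p\in W_i}\pi_p\sigma^*_{pi}\le\sum_i\pi(W_i).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Returned centers are distinct because the sets $F_i$ are disjoint. Rescaling multiplies each entry of $\sigma$ by at most $1/(1-\delta)$. So the cost is at most $(1+\eps)\cG'/(1-\delta)$, and the $i$th load is at most $\frac{1+\delta}{1-\delta}u_i\le(1+4\delta)u(x_i)$.

Now let $\cG\ge\OPT_r$. Follow the branch in which $o_i\in F_i$, the anchor $a_i$ is closest to $o_i$, and $u_i\le u(o_i)\le(1+\delta)u_i$ for all $i$. Then $Q$ satisfies the hypothesis of Lemma~\ref{lem:mass}. We maintain that $o_i\in V_i$ for all $i$, which is true initially. It implies $\dist(x_i,a_i)\le\Delta_i$ and hence $\dist(x_i,o_i)\le2\Delta_i$.

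Suppose that a round has outcome (b), and take the index $i$ from Lemma~\ref{lem:mass}. As $W(o_i)=W_i$, the set $H$ contains some $p\in W_i$, and $(x_i,p)$ is an $(o_i,\Delta_i)$-pair. Follow the branch that chooses $i$, $p$ and the designated set $L(x_i,p)$. Then $o_i$ stays in $V_i$, and all later values of $x_i$ lie in this set. By the definition of depth, each index is chosen at most $q$ times. So one of the $kq+1$ rounds has outcome (a).

In line~\ref{l:hit} there are at most $|\fac|$ sets to hit. By averaging over $\pi$, some client lies in a $\delta/k$ fraction of those not yet hit. Thus $|H|\le1+(k/\delta)\ln|\fac|$. The number of branches is therefore $(kb\log|\cI|/\delta)^{O(kq)}$, and~\eqref{eq:log} gives the running time.
\end{proof}

\subsubsection{Constructing locators}

\begin{proof}[Proof of Lemma~\ref{lem:loc}]
An $(o,\Delta)$-pair satisfies $(1+\eps)\dist(p,o)+\eps\Delta<\dist(p,x)\le\dist(p,o)+2\Delta$. Hence $\Delta>0$ and
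\begin{equation}\label{eq:range}
\dist(p,o)<2\Delta/\eps,\qquad\eps\Delta<\dist(p,x)<4\Delta/\eps .
\end{equation}

\emph{1. Bounded scatter dimension.} This is the rule of~\cite{Abbasi23}. The list consists of the single set $\fac\cap\ball(p,\dist(p,x)/(1+\eps))$, which contains $o$. Consider a sequence as in the definition of depth. By~\eqref{eq:range}, the values $\dist(p_j,x_j)$ lie in $O(\log(1/\eps)/\eps)$ intervals of the form $[D,(1+\eps/3)D]$. For the pairs of one interval, put $\rho=(1+\eps/3)D/(1+\eps)$. Then $\dist(p_j,x_{j'})\le\rho$ for $j<j'$, while $\dist(p_j,x_j)\ge D>(1+\eps/3)\rho$. So each interval has at most $\lambda$ pairs.

\emph{2. Minor-free graphs.} For a scale $R\in\{2^j:j\in\mathbb Z\}$, apply Proposition~\ref{prop:bp} with $\rho=\eps R/8$, and fix a representative vertex in each part. Let $H_R(v)$ be the set of representatives of the parts that are weakly $R$-reachable from the part of $v$. Then $|H_R(v)|\le\kappa$ for some $\kappa=O(1/\eps)^h$. These sets are approximate hub labels in the sense of~\cite{CHKZ03}: whenever $\dist(v,v')\le R$,
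\begin{equation}\label{eq:hub}
\text{some }s\in H_R(v)\cap H_R(v')\text{ has }\dist(v,s)+\dist(s,v')\le\dist(v,v')+\eps R/4 .
\end{equation}
Indeed, take the $\preceq$-least part that meets a shortest path from $v$ to $v'$. It is weakly $R$-reachable from both ends, and its representative is within distance $\rho$ of the path.

The list for $(x,p)$ is empty if $\dist(p,x)=0$. Otherwise it consists of the sets $\fac\cap\ball(s,j\eps R/4)$, where $R$ is a scale in $[\dist(p,x)/3,\,2\dist(p,x)/\eps]$, $s\in H_R(p)$, and $j$ is an integer with $0\le j\le6/\eps$. It has $O(\kappa\log(1/\eps)/\eps)$ members.

Given an $(o,\Delta)$-pair $(x,p)$, let $M=\max\{\dist(p,o),\Delta\}$ and let $R$ be the scale with $M\le R<2M$. Let $s$ be given by~\eqref{eq:hub} for $p$ and $o$, and let $j=\lceil4\dist(s,o)/(\eps R)\rceil$. We designate the set with these parameters. It contains $o$. It is in the list because $\eps M<\dist(p,x)\le3M$ and $j\le4/\eps+2$.

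We claim that no two pairs of a sequence have the same parameters $(R,s)$. Suppose that $(x',p')$ has the same parameters as an earlier pair. Then $x'$ lies in the earlier designated set, so $\dist(s,x')\le\dist(s,o)+\eps R/4$. By~\eqref{eq:hub} for $p'$ and $o$,
\[
\dist(p',x')\le\dist(p',s)+\dist(s,o)+\frac{\eps R}4\le\dist(p',o)+\frac{\eps R}2<\dist(p',o)+\eps\max\{\dist(p',o),\Delta\}.
\]
So $p'$ is not a witness against $x'$, a contradiction. By~\eqref{eq:range} we always have $\Delta\le R<4\Delta/\eps$, and $s$ always lies in $H_R(o)$. Hence the depth is $O(\kappa\log(1/\eps))$.

\emph{3. Doubling metrics.} Using a greedy net, cover $\fac\cap\ball(p,\dist(p,x))$ by $(1/\eps)^{O(d)}$ sets of diameter at most $\eps^2\dist(p,x)/4$. Designate one that contains $o$. By~\eqref{eq:range} its members are within distance $\eps\Delta$ of $o$, so there is no witness against any of them.
\end{proof}

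\section{Extensions of the Scheme}\label{sec:ext}

\subsection{Euclidean Spaces}

For $\fac=\real^d$ we move a center towards the witness, in the manner of B\u{a}doiu and Clarkson~\cite{BC03}.

\begin{lemma}\label{lem:euclid}
From $x$ and $p$ one can compute $O(\log(1/\eps))$ points with the following property. If $p$ is an $(o,\Delta)$-witness against $x$, then $\|x-o\|>\eps\Delta$, and one of the points, $x'$, satisfies $\|x'-o\|^2\le(1-\eps/2)\|x-o\|^2$.
\end{lemma}
\begin{proof}
Let $D=\|x-o\|$, $T=\|p-x\|$ and $e=(p-x)/T$. We have $\|p-o\|<T/(1+\eps)$. The triangle inequality gives $D>\eps\Delta$ and $\eps T/2<D<2T$. Since $1-(1+\eps)^{-2}\ge\eps$,
\[
2T\langle o-x,e\rangle=T^2+D^2-\|p-o\|^2\ge\eps T^2+D^2\ge2\sqrt\eps\,TD .
\]
Output the points $x+\eta e$ with $\eta=\sqrt\eps\,T2^{-j}$ and $0\le j\le\lceil\log_2(2/\eps)\rceil$. One of them has $\sqrt\eps D/2\le\eta\le\sqrt\eps D$. Its squared distance to $o$ is at most $D^2-2\eta\sqrt\eps D+\eta^2\le(1-\eps/2)D^2$.
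\end{proof}

To prove case 4 of Theorem~\ref{thm:intro}, choose each $a_i\in A$ at random and start with $x_i=a_i$. Let $Q$ be the set of partial assignments that respect the common capacity. In each round apply Lemma~\ref{lem:assign}, and on outcome (a) return as before. On outcome (b), sample $p$ from $\pi$, choose $i$ uniformly, and replace $x_i$ by a random one of the points from Lemma~\ref{lem:euclid}.

With probability at least $(2k)^{-k}$ we start with $\|x_i-o_i\|=\Delta_i$ for all $i$. By Lemma~\ref{lem:mass}, a round with outcome (b) picks a witness and the right point with probability $\Omega(\delta/(k^2\log(1/\eps)))$. While all rounds do so, each index is chosen $O(\log(1/\eps)/\eps)$ times, since no witness remains once $\|x_i-o_i\|\le\eps\Delta_i$. So we stop a run after $O(k\log(1/\eps)/\eps)$ rounds, and $(k/\delta)^{O(k\log(1/\eps)/\eps)}\log n$ runs succeed with high probability.

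\subsection{Integral Assignments}

From now on in this section, $f=\ell_1$. Given colors $P_1,\dots,P_\ell$, the \emph{counts} of a partial assignment $\sigma$ are the numbers $\sum_{p\in P_c}\sigma_{pi}$.

\begin{lemma}\label{lem:round}
Suppose that each count is prescribed an interval with integer endpoints, and that the counts of an assignment $\sigma$ miss their intervals by a total of $\eta<1$. In polynomial time we can find an integral assignment whose counts lie in the intervals and whose cost is at most $1/(1-\eta)$ times that of $\sigma$.
\end{lemma}
\begin{proof}
By the integrality of flow polytopes, $\sigma$ is the mean of a random integral assignment in which every count is the floor or the ceiling of its value in $\sigma$. Each count misses its interval with probability equal to the amount by which it misses in $\sigma$. So all counts are in their intervals with probability at least $1-\eta$. Conditioning on this event raises the expected cost by a factor of at most $1/(1-\eta)$. A minimum-cost flow finds an assignment that is at least as cheap.
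\end{proof}

Apply this with one color, $\delta=\eps^2/(8k)$, and the intervals $[0,\lfloor(1+\eps)u(x_i)\rfloor]$. A load of at most $(1+4\delta)u(x_i)$ lies in its interval if $u(x_i)\ge2/\eps$, and otherwise misses it by at most $8\delta/\eps$. So $\eta\le\eps$. This completes the proof of Theorem~\ref{thm:intro}.

\subsection{Fairness}\label{sec:fair}

\begin{proof}[Proof of Theorem~\ref{thm:fair}]
We use a locator of width $b$ and depth $q$. Put $\delta=\eps^2/(8k\ell)$ and $\theta=\delta/(4k^2\ell)$. Let $C_1,\dots,C_k$ be the clusters of an optimal fair solution, with centers $o_1,\dots,o_k$. By also trying smaller values of $k$, we may assume that they are nonempty. Let $C_{ic}=C_i\cap P_c$ and $n_{ic}=|C_{ic}|$. Our centers may coincide, since merging $\eps$-fair clusters keeps them $\eps$-fair. All guesses below are uniformly random, and we describe a run in which they are correct.

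\emph{Initialization.} Compute $A$ by Lemma~\ref{lem:anchors}, and guess the anchor $a_i$ closest to $o_i$. Any client of $C_i$ shows that $\dist(o_i,A)\le5r+17\cG$. So among $O(\log n)$ numbers of the form $2^j(r+\cG/n)$ we can guess $\Delta_i$ with
\begin{equation}\label{eq:delta}
\dist(o_i,A)\le\Delta_i\le2\dist(o_i,A)+r+\cG/n .
\end{equation}
Let $V_i=\fac\cap\ball(a_i,\Delta_i)$, which contains $o_i$ and has diameter at most $2\Delta_i$. Guess integers $N_{ic}\in[(1-\delta)n_{ic},n_{ic}]$, each among $O(\log n/\delta)$ options.

For $o\in V_i$, let $\pet_i(o)$ be the set of clients that are $(o,\Delta_i)$-witnesses against some member of the current set $V_i$. Suppose that we find a client $p\in\pet_i(o_i)$, and let $x$ be the member of $V_i$ farthest from $p$. Then $(x,p)$ is an $(o_i,\Delta_i)$-pair. We guess its designated set, intersect $V_i$ with it, and start a new round. This keeps $o_i$ in $V_i$ and can happen at most $kq$ times. It remains to describe a round that finds either such a client or a solution.

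\emph{Pruning.} For all $i$ and $c$, guess an integer $M_{ic}$ between $1-\delta$ and $1$ times $|C_{ic}\cap\pet_i(o_i)|$. Guess also the cost of $C_i\cap\pet_i(o_i)$ in the optimal solution, rounded up to a multiple $g_i$ of $\eps\cG/k$. Let $U_i$ consist of those $o\in V_i$ for which there is a set $S_i(o)\subseteq\pet_i(o)$ with
\[
|S_i(o)\cap P_c|=M_{ic}\ \text{ for all }c,\qquad\sum_{p\in S_i(o)}\dist_r(p,o)\le g_i .
\]
This is tested by taking the cheapest clients of each color. Note that $o_i\in U_i$.

While $U_i$ is nonempty and some client lies in the petals of at least a $\theta$ fraction of $U_i$, record that client and delete those members from $U_i$. At most $1+\ln|\fac|/\theta$ clients are recorded for each $i$. We guess whether some $o_i$ was deleted. If so, we guess $i$ and a recorded client in $\pet_i(o_i)$, and the round ends.

\emph{Exchanging petals.} Otherwise every $U_i$ is nonempty. Choose $x_i\in U_i$ uniformly and independently. Every client lies in $S_i(x_i)$ with probability at most $\theta$. For the analysis, define
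\[
T_{ic}=\big(C_{ic}\setminus\pet_i(o_i)\big)\cup\big(S_i(x_i)\cap P_c\big),
\]
so that $(1-\delta)n_{ic}-|S_i(x_i)\cap C_{ic}|\le|T_{ic}|\le n_{ic}$. Let the partial assignment $\sigma^\circ$ give each $p\in\bigcup_iT_{ic}$ to an index $i$ with $p\in T_{ic}$ and $n_{ic}$ smallest. Its $(i,c)$-count lies between $(1-\delta)n_{ic}-Y_{ic}$ and $n_{ic}$, where
\[
Y_{ic}=|S_i(x_i)\cap C_{ic}|+\sum_{j\ne i:\ n_{jc}\le n_{ic}}|T_{ic}\cap T_{jc}| .
\]
Since $C_i$ and $C_j$ are disjoint, $T_{ic}\cap T_{jc}\subseteq(S_i(x_i)\cap T_{jc})\cup(S_j(x_j)\cap C_{ic})$. By independence, each term of the sum has expectation at most $2\theta n_{ic}$. Hence $\mathbb E[Y_{ic}]\le2k\theta n_{ic}$. By Markov's inequality and a union bound, with probability at least $1/2$ we have $Y_{ic}\le\delta n_{ic}$ for all $i$ and $c$. In that case $\sigma^\circ$ lies in the polytope $Q$ of partial assignments whose counts are within $(1\pm2\delta)N_{ic}$.

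Let $r'=(1+12\eps)r$. A client $p\in C_i\setminus\pet_i(o_i)$ is not a witness against $x_i$. By~\eqref{eq:delta} and $\dist(o_i,A)\le\dist(p,o_i)+\dist(p,A)$,
\[
\dist_{r'}(p,x_i)\le(1+3\eps)\dist_r(p,o_i)+2\eps\,\dist_{4r}(p,A)+\eps\cG/n .
\]
Adding the bounds $g_i$ for the sets $S_i(x_i)$ gives $\cost_{r'}(X,\sigma^\circ)\le\cG'$, where $\cG'=(1+37\eps)\cG$.

Now apply Lemma~\ref{lem:assign} to $X,Q,r',\cG'$. The clients left unassigned by $\sigma^\circ$ lie in $\bigcup_i\pet_i(o_i)$. So on outcome (b), a sample from $\pi$ and a random index $i$ give a client of $\pet_i(o_i)$ with probability at least $\delta/k$.

On outcome (a), rescaling the rows gives an assignment with counts within $(1\pm4\delta)N_{ic}$. Apply Lemma~\ref{lem:round} with the intervals $[\lceil(1-\eps)N_{ic}\rceil,\lfloor(1+\eps)N_{ic}\rfloor]$. Only counts with $N_{ic}<2/\eps$ can miss their intervals, so $\eta\le8k\ell\delta/\eps=\eps$. The resulting counts are within $(1\pm2\eps)n_{ic}$. Hence the solution is $O(\eps)$-fair, and $\cost_{r'}\le(1+O(\eps))\cG$. We check both properties before returning it.

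A run has at most $kq+1$ rounds, each with $O(k\ell)$ guesses. It succeeds with probability at least $(k\ell b\log|\cI|/\eps)^{-O(k^2\ell q)}$. The theorem follows from repetition, \eqref{eq:log} and Lemma~\ref{lem:loc}.
\end{proof}

\subsection{Exact Constraints for \textsc{$k$-Median}}

\begin{proposition}\label{prop:exact}
Let $r=0$ and $f=\ell_1$, and suppose that we have a locator of width $b$ and depth $q$. Require the assignment to be integral, to respect the capacities exactly, and to lie in an arbitrary prescribed family of maps $P\to[k]$. A deterministic algorithm finds a $(1+O(\eps))$-approximation using $(kqb/\eps)^{O(kq)}|\cI|^{O(1)}$ time and calls to a routine that finds the best feasible assignment for given centers.
\end{proposition}
\begin{proof}
Branch over the sets $F_i$ as in Algorithm~\ref{alg:main}, and over $a_i$ and $\Delta_i$ as in~\eqref{eq:delta}. Indices of empty clusters are also guessed, and get any center in $F_i$. Start with $V_i=F_i\cap\ball(a_i,\Delta_i)$, and always let $x_i$ be a member of $V_i$ of largest capacity. Let $\pi_p$ be proportional to $\dist(p,A)$, or arbitrary if all these distances vanish. In each round, call the routine on $X$. Then branch as in Algorithm~\ref{alg:main} with $\delta=\eps$, using $(o,\Delta_i)$-witnesses and adding $A$ to $H$.

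Let $W_i$ be the set of $(o_i,\Delta_i)$-witnesses against $x_i$. Follow designated sets for as long as some $W_i$ meets $A$ or has $\pi(W_i)>\eps/k$. This stops within $kq$ rounds, and then $u(x_i)\ge u(o_i)$ for all nonempty clusters. A client $p\in W_i$ can reach $x_i$ through its closest anchor, which is not a witness. Thus every client $p$ satisfies
\[
\dist(p,x_i)\le(1+\eps)\dist(p,o_i)+\eps\Delta_i+3\dist(p,A)\cdot\mathbf 1[p\in W_i].
\]
Sum over the optimal assignment. By~\eqref{eq:delta} the middle terms contribute $O(\eps)\cG$, and the last terms contribute at most $3\eps\cdot16\cG$.
\end{proof}

\section{Lower Bounds}\label{sec:lower}

For Theorem~\ref{thm:eth} we need a large \emph{comatching}, in the terminology of~\cite{Kluk26}. The recursion below is of the kind used in~\cite{Grohe18,Sok23}, and its parameters are those of the lower bound on scatter dimension in~\cite{BP25}.

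\begin{lemma}\label{lem:gadget}
Let $t,s\ge0$, $D=2s+1$ and $m=\binom{t+s}{t}$. There is an edge-weighted graph $\Gamma(t,s)$ with $2^{O(m)}$ vertices and treewidth at most $2t+2$ that has terminals $x_a,p_a$ for $a\in\{0,1\}^m$, such that $\dist(x_a,p_{a'})=D$ for $a\ne a'$ and $\dist(x_a,p_a)=D+2$.
\end{lemma}
\begin{proof}
We give the vertices integer heights, with every $x_a$ at height $0$ and every $p_a$ at height $D$. The length of each edge will be its height difference, or that difference plus $2$. Edges of the first kind are directed upwards. We ensure that $x_ap_a$ is an edge of the second kind, that the $x_a$ are sources and the $p_a$ are sinks, and that a directed path from $x_a$ to $p_{a'}$ exists if and only if $a\ne a'$. The distances follow: a path from height $0$ to height $D$ has length $D$ if it is directed, and by parity has length at least $D+2$ otherwise.

If $t=0$ or $s=0$, take the edges $x_0p_1,x_1p_0$ of length $D$ and $x_0p_0,x_1p_1$ of length $D+2$. Otherwise take an outer copy of $\Gamma(t,s-1)$ with all heights raised by $1$. For each of its indices $a$, take an inner copy of $\Gamma(t-1,s)$ with terminals $x_{ab},p_{ab}$. These are the new terminals, and Pascal's rule gives their number. Add edges $x_{ab}x_a$ and $p_ap_{ab}$ of length $1$.

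A directed path from $x_{ab}$ either stays in its inner copy, where it can reach exactly the terminals $p_{ab'}$ with $b'\ne b$, or goes through $x_a$, from which it can reach exactly the $p_{a'b'}$ with $a'\ne a$. For the treewidth, add $x_a$ and $p_a$ to all bags of the $a$th inner copy, and attach these bags to an outer bag that contains the edge $x_ap_a$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:eth}]
Take a 3-CNF formula with $N$ variables. Let $s=\lceil(\log N)^{1/t}\rceil$, so that $m=\binom{t+s}t=\Theta_t(\log N)$. Split the variables, with padding, into $k=\lceil N/m\rceil$ blocks of size $m$. Take one copy of $\Gamma(t,s)$ per block, and join consecutive copies by single edges of length $D+2$. The terminals $x_a$ are the facilities and the terminals $p_a$ are the clients. Each index $a$ is a truth assignment to the block.

We form groups of at most three clients. Any two clients of one copy form a group. For each clause, and each assignment to the blocks of its variables that falsifies it, the clients indexed by that assignment form a group. Let $f(v)$ be the largest average of $|v_p|$ over a group. This is a monotone norm, and the instance has size $N^{O_t(1)}$.

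If the formula is satisfiable, open the facilities of a satisfying assignment. All distances are at most $D+2$, and each group has a client at distance $D$. So the cost is at most $D+4/3$. If the formula is unsatisfiable, then either some copy has no center, or the centers define an assignment that falsifies a clause. In both cases all clients of some group are at distance at least $D+2$.

Hence a $(1+\eps)$-approximation with $\eps=1/(3D+4)$ decides the formula. As $k/\eps^t=O_t(km)=O_t(N)$, a small enough $\gamma$ would contradict ETH.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:hard}]
We reduce from finding a clique of size $t\ge3$ in a graph $(V,E)$. Let $m=\binom t2$, and assume $|V|,|E|\ge m$. In $\real^V\times\real$, create an \emph{edge point} $(e_v+e_w,0)$ for each $vw\in E$, a \emph{vertex point} $(-e_v,2t)$ for each $v\in V$, and $|V|+m$ \emph{guards} at $(0,-t)$. Put $Z=t^2+\frac32-\frac1{4t}$ and $\eps=1/(100t^4)$, and choose a rational $r$ with $Z+\frac1{16t^2}\le r^2\le Z+\frac1{12t^2}$. Then $(1+\eps)^2r^2<Z+\frac1{6t^2}$.

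The squared distances from a center $(y,s)$ to the point of an edge $vw$ and to the point of a vertex $v$ are
\begin{equation}\label{eq:sq}
\|y\|^2-2(y_v+y_w)+2+s^2\qquad\text{and}\qquad\|y\|^2+2y_v+1+(2t-s)^2 .
\end{equation}
Let $K$ be a $t$-clique. Take $y=\mathbf 1_K/(2t)$ and $s=t-\xi$ with $\xi=(1-3/t)/(4t)$. For $v,w\in K$ both values in~\eqref{eq:sq} equal $Z+\xi^2\le r^2$, and the other vertex points are closer. So one ball of radius $r$ covers all vertex points and $m$ edge points. The ball of radius $r$ at the origin covers all edge points and all guards.

Now suppose that there is no $t$-clique. We claim that a ball of radius $(1+\eps)r$ that contains all vertex points contains fewer than $m$ edge points. Otherwise the covered edges span at least $t+1$ vertices. Let $(y,s)$ be the center, let $w$ minimize $y_w$ among these vertices, and let $vw$ be a covered edge. The mean of the two values in~\eqref{eq:sq} is at least
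\[
\|y\|^2-y_w+\tfrac32+t^2\ \ge\ t^2+\tfrac32-\tfrac1{4(t+1)}\ \ge\ Z+\tfrac1{6t^2},
\]
where we used that either $y_w<0$ or $\|y\|^2\ge(t+1)y_w^2$. This contradiction proves the claim.

Guards and vertex points are more than $3t>2(1+\eps)r$ apart. So in a solution with $\cost_{(1+\eps)r}=0$, one center serves all guards and the other serves all vertex points. It remains to force the second center to serve $m$ edge points, by constraints that the clique solution satisfies.

For item 1, let the capacity be $|V|+|E|$. The first center then has room for only $|E|-m$ edge points. For item 2, color the vertex points red and all other points blue, and require a blue fraction of at least $\alpha=m/(|V|+m)$. With at most $m-1$ edge points, the second cluster has blue fraction at most $(1-\frac1{2m})\alpha<\alpha/(1+\eps)$.
\end{proof}

\section{Conclusion}\label{sec:conclusion}

We showed that the schemes of~\cite{Abbasi23,GI25} extend to capacities under every monotone norm, provided that the capacities may be exceeded by a factor $1+\eps$. In finite metrics the resulting scheme is deterministic. On minor-free graphs its exponent is $\widetilde O(k)/\eps^{\Theta(h)}$, which is the right form under ETH and is exponentially smaller than the scatter dimension suggests. Fairness separates finite metrics of bounded scatter dimension from continuous Euclidean space.

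Some gaps remain. Our Euclidean scheme and our scheme for fairness are randomized. With capacities, we obtain integral assignments only for $f=\ell_1$, and it would be useful to have them for all symmetric norms. Finally, the power of $1/\eps$ for $K_h$-minor-free graphs lies between roughly $h/2$ and $h$. Our lower bound uses an asymmetric norm, so the hybrid objective itself may allow a smaller power.

\end{document}
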